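\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\Sha}{\mathrm{III}}
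\newcommand{\irr}{\mathrm{irr}}
\newcommand{\gen}{\mathrm{gen}}

\title{Elliptic curves with no new points over odd degree $S_n$-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve with a rational point of order $2$. Under two
local conditions on $E$, we prove that for every odd $n\geq3$ there are
$\gg Y^{1/2+1/n}$ totally real fields $K$ of degree $n$, Galois group $S_n$ and
discriminant at most $Y$ such that $E(K)=E(\Q)$. Nothing is assumed about the
rank or the Selmer groups of $E$. The conditions hold for a positive proportion
of the curves $y^2=x^3+ax^2+bx$, and for $100\%$ of the quadratic twists of any
such curve for which $-1$, $b$ and $a^2-4b$ are independent modulo squares.

The proof bounds the mean size of a relative Selmer group as $K$ varies. The
natural value of this mean is $2$, which is just too large to force the group
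ever to be trivial. We show that in suitable families of monic polynomials the
mean is at most $2+\gamma$, where $\gamma$ is a product of local Gauss sums, and
that congruence conditions at a single prime make $\gamma$ negative.
\end{abstract}

\section{Introduction}

An elliptic curve $E/\Q$ is expected to gain no rank over a typical number field
of given degree, unless a root number forces it to. Following Mazur--Rubin
\cite{MR}, we say that $E$ is \emph{Diophantine stable} in $K$ if $E(K)=E(\Q)$.
By an \emph{$S_n$-field} we mean a number field of degree $n$ whose normal
closure has Galois group $S_n$. Even the following weak form of the expectation
is open.

\begin{question}\label{q}
Let $E/\Q$ be an elliptic curve and let $n\geq2$. Is $E$ Diophantine stable in
infinitely many $S_n$-fields?
\end{question}

We know of no published case of Question \ref{q} with $n\geq5$, that is, with
$S_n$ not solvable. In this paper we give a positive answer in every odd degree
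for a large class of curves defined by local conditions. We obtain it for a
positive proportion of the monic polynomials of degree $n$.

To describe the curves, write $R^\times/2$ for $R^\times/R^{\times2}$, let
$(\cdot,\cdot)_v$ be the Hilbert symbol on $\Q_v^\times/2$, and let $L^\perp$ be
the annihilator of a subgroup $L$. A \emph{Selmer structure} $L$ consists of a
finite set $S_0$ of places of $\Q$ containing $2$ and $\infty$, and a subgroup
$L_v\subset\Q_v^\times/2$ for each $v\in S_0$. We say that $L$ is
\begin{itemize}
\item \emph{balanced} if $\prod_{v\in S_0}(|L_v|/2)=1$;
\item \emph{skew} if, for some $v\in S_0$, neither of $L_v$ and $L_v^\perp$
contains the other.
\end{itemize}
An elliptic curve with a rational point of order $2$ has an equation
\begin{equation}\label{eq:E}
E:\ y^2=x^3+ax^2+bx,\qquad a,b\in\Z,\qquad b\neq0,\quad b':=a^2-4b\neq0 .
\end{equation}
Let $L_v(E)\subset\Q_v^\times/2$ be the image of $E(\Q_v)$ under the
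homomorphism given by $(x,y)\mapsto x$ and $(0,0)\mapsto b$. We call $E$
\emph{admissible} if, for some $S_0$, the groups $L_v(E)$ form a balanced and
skew Selmer structure. The set $S_0$ need not contain all the bad primes of $E$.
We order monic polynomials $f=x^n+a_1x^{n-1}+\dots+a_n$ by the height
$H(f)=\max|a_i|^{1/i}$, and put $K_f=\Q[x]/(f)$.

\begin{theorem}\label{thm:main}
Let $E$ be admissible and let $n\geq3$ be odd. Then the monic $f\in\Z[x]$ of
degree $n$ for which $K=K_f$ is a totally real $S_n$-field with
\[
E(K)=E(\Q)\qquad\text{and}\qquad\Sha(E/K)[2^\infty]\cong\Sha(E/\Q)[2^\infty]
\]
have positive lower density. The number of such fields with discriminant at most
$Y$ is $\gg_{E,n}Y^{1/2+1/n}$ as $Y\to\infty$.
\end{theorem}

Admissibility can be guaranteed by congruence conditions on $a$ and $b$.

\begin{corollary}\label{cor:explicit}
Suppose that each of $b$ and $b'$ is divisible exactly once by at least two
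primes not dividing $2a$. Suppose also that there is a prime $p$ such that
neither $b$ nor $b'$ is a sum of two squares in $\Q_p$; for example,
$p\equiv3\pmod4$ with $p\mid a$ and $p\,\|\,b$. Then Question \ref{q} has a
positive answer for $E$ and every odd $n\geq3$.
\end{corollary}

This applies to a positive proportion of the pairs $(a,b)$. One example is the
curve $y^2=x^3-57x^2+105x$. It has $b=3\cdot5\cdot7$ and $b'=3\cdot23\cdot41$,
and the point $(1,7)$ has infinite order. In a family of quadratic twists,
admissibility is the rule.

\begin{corollary}\label{cor:twists}
Suppose that $-1$, $b$ and $b'$ are independent in $\Q^\times/2$. Then for all
squarefree $d$ outside a set of density $0$, Question \ref{q} has a positive
answer for the twist $E_d$ and every odd $n\geq3$.
\end{corollary}

We do not settle Question \ref{q} in full. Our argument says nothing about
curves without a point of order $2$, about curves with no skew place, or about
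even $n$.

For $n=2$, Question \ref{q} asks for infinitely many quadratic twists of rank
$0$. These exist by the theorem of Kolyvagin \cite{Ko} and the nonvanishing
theorem of Bump--Friedberg--Hoffstein \cite{BFH}. Mazur and Rubin \cite{MR}
proved Diophantine stability in infinitely many cyclic extensions of degree
$\ell^k$, for a set of primes $\ell$ of positive density. Among nonabelian
extensions, Shnidman and Weiss \cite{SW} bounded the average rank growth of
curves with a $3$-isogeny in radical extensions, and Keliher \cite{Ke} obtained
rank stability for certain curves in quartic $S_4$-fields. All of these
extensions are solvable. In the opposite direction, Lemke Oliver and Thorne
\cite{LOT} showed that every $E$ gains rank in many $S_n$-fields for each $n$.

\medskip

Theorem \ref{thm:main} follows from a result about arbitrary Selmer structures.
If every place of $S_0$ splits completely in $K$, define
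\[
\Sel_L(K)=\left\{\delta\in K^\times/2\ :\
\begin{array}{l}
\Nm_{K/\Q}\delta=1\text{ in }\Q^\times/2,\quad
\delta\in L_v\text{ at each }w\mid v\in S_0,\\
\delta\text{ has even valuation at every other place}
\end{array}\right\}.
\]
For $v\in S_0$, put
$\LL_v=\{(\delta_i)\in L_v^n:\delta_1\cdots\delta_n=1\}$. If $f$ has distinct
roots $\theta_1,\dots,\theta_n$ in $\Q_v$, we define the Gauss sum
\begin{equation}\label{eq:gamma}
\gamma_v(f)=\frac1{|\LL_v|}\sum_{\delta\in\LL_v}\
\prod_{i<j}(\delta_i,\delta_j)_v\prod_i(\delta_i,f'(\theta_i))_v .
\end{equation}
In \S\ref{sec:polys} we define \emph{split families} of monic polynomials, on
which each $\gamma_v$ is constant, and smoothly weighted averages over them.

\begin{theorem}\label{thm:avg}
Let $n\geq3$ be odd, let $L$ be a Selmer structure, and let $\FF$ be a split
family. Then the upper average of $|\Sel_L(K_f)|$ over $\FF$ is at most
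\[
1+\Bigl(1+\prod_{v\in S_0}\gamma_v\Bigr)
\prod_{v\in S_0}\Bigl(\frac{|L_v|}2\Bigr)^{n-1}.
\]
\end{theorem}

Our strategy is as follows. Descent by $2$-isogeny bounds the rank growth of $E$
by two relative Selmer groups that are dual to each other. Both can vanish only
when the local conditions are balanced, and then it suffices that one of them,
$\Sel_L(K)$, vanishes. Without the Gauss sums, the bound of Theorem
\ref{thm:avg} would be exactly $2$, which is consistent with $\Sel_L(K)$ never
being trivial. The new observation is that $\gamma_v$ depends on the polynomial
$f$ and not just on the algebra $K_f\otimes\Q_v$, and that at a skew place its
sign can be chosen freely. The mean can therefore be pushed strictly below $2$.

To prove Theorem \ref{thm:avg}, we identify elements of $\Sel_L(K_f)$ with orbits
of orthogonal groups on self-adjoint operators. This parametrization is that of
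Wood \cite{Wo} and Bhargava--Gross \cite{BG}, and we count the orbits by
Bhargava's averaging method, as in \cite{BG}. Ho, Shankar and Varma \cite{HSV}
used counts of this kind to produce fields of every odd degree with odd class
number. For monic polynomials, the product formula for Hasse invariants
contributes an extra term. This was discovered by Bhargava--Hanke--Shankar
\cite{BHS} for cubic fields and extended by Siad \cite{Si} to all odd degrees.
For the class groups of monogenic fields, the extra term \emph{raises} the mean.
We need quadratic spaces that are not unimodular, so we include a short proof of
the counting bound.

The paper is organized as follows. Section \ref{sec:param} contains the descent
and the parametrization. In Section \ref{sec:polys} we count polynomials, and in
Section \ref{sec:orbits} we count orbits. In Section \ref{sec:sieve} we restrict
the count to Selmer elements and prove Theorem \ref{thm:avg}. In Section
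\ref{sec:proofs} we evaluate the Gauss sums and deduce the remaining results.
Throughout, $n=2m+1\geq3$ and $N=n(n+1)/2$.

\section{Descent and the parametrization of Selmer elements}\label{sec:param}

We first reduce Diophantine stability to the vanishing of $\Sel_L(K)$. We then
recall how square classes in $K_f$ correspond to self-adjoint operators, over a
field and over $\Z_p$.

\subsection{Descent by $2$-isogeny}

Let $E$ be as in \eqref{eq:E}, and let $E':y^2=x^3-2ax^2+b'x$ be the
$2$-isogenous curve. For a local field $F$ of characteristic $0$, let $L(F)$ and
$L'(F)$ be the images of $E(F)$ and $E'(F)$ in $F^\times/2$. For a number field
$K$, let $\Sel(K)$ and $\Sel'(K)$ be the subgroups of $K^\times/2$ cut out by
these conditions at all places. They are the Selmer groups of the two isogenies
\cite[X.4]{Sil}. We use the following standard facts.
\begin{itemize}
\item By local duality, $L'(F)=L(F)^\perp$. At an odd prime of good reduction,
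both groups consist of the classes of even valuation.
\item The sequence $\Sel'(K)\to\Sel_2(E/K)\to\Sel(K)$ is exact and is compatible
with restriction and corestriction. On square classes, corestriction is the
norm.
\item Cassels' formula (\cite{Ca}; see also \cite[Theorem 8.7.9]{NSW}) states
that
\begin{equation}\label{eq:cassels}
\frac{|\Sel(K)|}{|\Sel'(K)|}=\prod_w\frac{|L(K_w)|}2 .
\end{equation}
\end{itemize}

\begin{prop}\label{prop:descent}
Suppose that $L=(L_v(E))_{v\in S_0}$ is balanced. Let $K$ be an $S_n$-field in
which the places of $S_0$ split completely and the other primes dividing $bb'$
are inert. If $\Sel_L(K)$ is trivial, then $E(K)$ and $E(\Q)$ have the same
rank, and $\Sha(E/K)[2^\infty]\cong\Sha(E/\Q)[2^\infty]$. Moreover,
$E(K)=E(\Q)$ for all but finitely many such $K$.
\end{prop}

\begin{proof}
Since $n$ is odd, restriction and the norm give decompositions
\[
\Sel(K)=\Sel(\Q)\oplus\Sel(K)^0,\qquad\Sel'(K)=\Sel'(\Q)\oplus\Sel'(K)^0,
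\]
where the superscript $0$ denotes the kernel of corestriction.

Let $p\notin S_0$ divide $bb'$. Then $p$ is odd and $K_p=K\otimes\Q_p$ is a field
of odd degree. Hence $\Q_p^\times/2\to K_p^\times/2$ is an isomorphism, with
inverse the norm. In particular, a class of norm $1$ is trivial at $p$, and so
$\Sel(K)^0=\Sel_L(K)$. The inclusions $L(\Q_p)\subset L(K_p)$ and
$L'(\Q_p)\subset L'(K_p)$ are equalities, because $|L(F)||L'(F)|=4$ for both
fields $F$. Dividing \eqref{eq:cassels} for $K$ by \eqref{eq:cassels} for $\Q$,
we obtain
\[
\frac{|\Sel(K)^0|}{|\Sel'(K)^0|}
=\prod_{v\in S_0}\Bigl(\frac{|L_v(E)|}2\Bigr)^{n-1}=1 .
\]
Thus both groups vanish, and therefore $\Sel_2(E/K)^0=0$.

The idempotent $n^{-1}\mathrm{res}\circ\mathrm{cor}$ also splits
$E(K)\otimes\Z_2$ and $\Sha(E/K)[2^\infty]$. By the descent sequence,
$(E(K)\otimes\Z_2)^0$ is zero modulo $2$, and $\Sha(E/K)[2^\infty]^0$ has no
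$2$-torsion. Both are therefore zero, which proves the first assertion.

By Northcott's theorem, $E$ has finitely many torsion points of degree at most
$n$. The only proper subfield of $K$ is $\Q$. So, after discarding finitely many
$K$, we may assume that all torsion points in $E(K)$ are rational. For
$P\in E(K)$, the point $nP-\Tr P$ has trace zero and hence is torsion. Thus
$nP\in E(\Q)$, and $\Q(P)$ is unramified at the primes not dividing $2nbb'$. If
$P\notin E(\Q)$, then $\Q(P)=K$. By Hermite's theorem this happens for only
finitely many $K$.
\end{proof}

\subsection{Orbits over a field}

Let $k$ be a field of characteristic $0$. By a \emph{quadratic space} we always
mean an $n$-dimensional space $A$ with a symmetric bilinear form of determinant
$(-1)^m\in k^\times/2$. Let $f\in k[x]$ be monic and separable of degree $n$.
Write $K=k[x]/(f)=k[\theta]$, and let $H_f(k)$ be the kernel of the norm
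$K^\times/2\to k^\times/2$. For $\delta\in H_f(k)$, let $A_\delta$ be $K$ with
the form
\[
\langle u,u'\rangle=\Tr_{K/k}\bigl(\delta uu'/f'(\theta)\bigr).
\]
Euler's identities state that $\Tr(\theta^i/f'(\theta))$ equals $0$ for
$0\leq i\leq n-2$ and equals $1$ for $i=n-1$. They show that $A_\delta$ is a
quadratic space, and that $A_1$ is the split one.

\begin{lemma}[{cf.\ \cite{BG,Wo}}]\label{lem:param}
Let $A$ be a quadratic space over $k$. The $\SO(A)(k)$-orbits of self-adjoint
operators $T$ on $A$ with characteristic polynomial $f$ are in bijection with
the classes $\delta\in H_f(k)$ such that $A_\delta\cong A$. The stabilizer of
$T$ is $\{u\in K:u^2=1,\ \Nm u=1\}$.
\end{lemma}

\begin{proof}
The operator $T$ makes $A$ a free $K$-module of rank $1$. After the choice of a
generator, a form for which $\theta$ is self-adjoint is
$\Tr(\delta uu'/f'(\theta))$ for a unique $\delta$, and its determinant is
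$(-1)^m\Nm\delta$. Changing the generator multiplies $\delta$ by a square. This
classifies the pairs $(A,T)$ up to isometry and identifies their automorphisms
with the square roots of $1$ in $K$. Since $n$ is odd,
$\mathrm O(A)=\SO(A)\times\{\pm1\}$, so the two groups have the same orbits.
\end{proof}

We write $\delta(T)$ for the class attached to $T$. The next lemma recognizes
the distinguished orbit of \cite{BG}.

\begin{lemma}\label{lem:dist}
Suppose that $f$ is irreducible, and that there is an $m$-dimensional subspace
$W\subset A$ with $\langle W,W\rangle=\langle TW,W\rangle=0$. Then
$\delta(T)=1$.
\end{lemma}

\begin{proof}
We have $TW\subset W^\perp$, and $W$ has codimension $1$ in $W^\perp$. Imposing
$m-1$ linear conditions in turn, we find $u\neq0$ with
$u,Tu,\dots,T^{m-1}u\in W$. Then $\langle T^iu,u\rangle=0$ for $0\le i\leq n-2$.
By Euler's identities, $\delta u^2\in k^\times$. This scalar has square norm and
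$n$ is odd, so it is a square.
\end{proof}

For $k=\Q_v$, let $\varepsilon_v(\delta)\in\{\pm1\}$ be the product of the Hasse
invariants of $A_\delta$ and $A_1$. Suppose that $f$ splits over $\Q_v$, and put
$y_i=f'(\theta_i)\in\Q_v^\times/2$. Then $A_\delta$ is the diagonal form with
entries $\delta_iy_i$. Since $\prod_{i\neq j}\delta_i=\delta_j$, we find
\begin{equation}\label{eq:eps}
\varepsilon_v(\delta)=\prod_{i<j}(\delta_iy_i,\delta_jy_j)_v(y_i,y_j)_v
=\prod_{i<j}(\delta_i,\delta_j)_v\prod_i(\delta_i,y_i)_v .
\end{equation}
Thus $\gamma_v(f)$ is the mean of $\varepsilon_v$ on $\LL_v$.

\subsection{Orbits over $\Z_p$}

Let $\Delta(f)$ denote the discriminant of $f$.

\begin{lemma}\label{lem:integral}
Let $p$ be odd, and let $f\in\Z_p[x]$ be monic of degree $n$ with
$p^2\nmid\Delta(f)$. Let $\delta\in H_f(\Q_p)$.
\begin{itemize}
\item[\rm(a)] If all the valuations of $\delta$ are even, then $A_\delta$ is split
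and contains exactly one self-dual lattice stable under $\theta$. Otherwise it
contains no such lattice.
\item[\rm(b)] The number of $\delta\in H_f(\Q_p)$ with even valuations equals the
order of the stabilizer in Lemma \ref{lem:param}.
\end{itemize}
\end{lemma}

\begin{proof}
The ring $R=\Z_p[\theta]$ is the maximal order, and it is self-dual in $A_1$. The
stable self-dual lattices of $A_\delta$ are therefore the fractional ideals $I$
with $\delta I^2=R$. A space of odd dimension containing a self-dual lattice is
split, as $p$ is odd. This proves (a).

Suppose that $R$ has $s$ factors. Then $R^\times/2$ and $R^\times[2]$ both have
order $2^s$. Since $n$ is odd, the norm maps them onto $\Z_p^\times/2$ and
$\{\pm1\}$. So both numbers in (b) equal $2^{s-1}$.
\end{proof}

\section{Counting monic polynomials in split families}\label{sec:polys}

We now define the families over which we average, and determine their size. All
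polynomials in this section are monic of degree $n$, and volumes are taken with
respect to $df=da_1\cdots da_n$.

\begin{defn}
Let $S\supset S_0$ be a finite set of places. For each prime $p$, let $\Sigma_p$
be a nonempty compact open set of separable polynomials in $\Z_p[x]$, subject to
the following conditions.
\begin{itemize}
\item If $p\in S_0$, then every $f\in\Sigma_p$ splits over $\Q_p$, and the
multiset of classes $f'(\theta_i)\in\Q_p^\times/2$ does not depend on $f$.
\item If $p\in S\setminus S_0$, then $\Sigma_p$ is the set of polynomials that
are irreducible modulo $p$.
\item If $p\notin S$, then $\Sigma_p$ is the set of $f$ with
$p^2\nmid\Delta(f)$.
\end{itemize}
Let $\Sigma_\infty$ be the set of real polynomials with $n$ distinct real roots.
The \emph{split family} $\FF$ attached to these data is the set of $f\in\Z[x]$
that lie in every $\Sigma_v$.
\end{defn}

On $\Sigma_\infty$ the signs of the $f'(\theta_i)$ alternate. Hence $\gamma_v$ is
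constant on $\FF$ for every $v\in S_0$. Note that $\Z[\theta]$ is not required
to be maximal at the primes of $S_0$.

Fix a nonzero continuous function $\psi\geq0$ with compact support in
$\Sigma_\infty$, and put $f_X(x)=X^{-n}f(Xx)$. Let $\FF^\irr$ be the set of
irreducible elements of $\FF$. The \emph{upper average} of a function $h$ over
$\FF$ is
\[
\limsup_{X\to\infty}\ \sum_{f\in\FF^\irr}\psi(f_X)h(f)\Big/
\sum_{f\in\FF^\irr}\psi(f_X).
\]

We need the following consequence of the tail estimates of
Bhargava--Shankar--Wang \cite[Theorem 1.5]{BSW}.

\begin{thm}[\cite{BSW}]\label{thm:bsw}
The number of $f\in\Z[x]$ with $H(f)\ll X$ such that $p^2\mid\Delta(f)$ for some
prime $p>X^{1/2}$ is $o(X^N)$.
\end{thm}

\begin{prop}\label{prop:polys}
Put $c_\FF=\int\psi\,df\cdot\prod_p\Vol(\Sigma_p)$. Then $c_\FF>0$ and
\[
\sum_{f\in\FF}\psi(f_X)=(c_\FF+o(1))X^N .
\]
The polynomials whose Galois group is not $S_n$ contribute $o(X^N)$.
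\end{prop}

\begin{proof}
We have $\Vol(\Sigma_p)=1-O(p^{-2})$, so $c_\FF>0$. If we impose only the
conditions at the primes $p\leq P$, the sum is a Riemann sum. It is then
asymptotic to $X^N\int\psi\,df\cdot\prod_{p\leq P}\Vol(\Sigma_p)$. A prime with
$P<p\leq X^{1/2}$ excludes $O(X^N/p^2)$ polynomials, because each coefficient
ranges over an interval of length $\gg X\geq p^2$. The larger primes together
exclude $o(X^N)$ by Theorem \ref{thm:bsw}. Now let $P\to\infty$.

Each cycle type occurs as a factorization type modulo $p$ with probability
bounded below, for all large $p$. So the polynomials whose Galois group omits
some cycle type have density $0$. A proper subgroup of $S_n$ always omits a
cycle type.
\end{proof}

\section{Counting orbits of self-adjoint operators}\label{sec:orbits}

Let $A$ be a quadratic space over $\Q$, let $G=\SO(A)$, and let $V$ be the
$N$-dimensional space of self-adjoint operators on $A$. We give $G(\A)$ and
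$V(\A)$ their Tamagawa measures. Then $V(\A)/V(\Q)$ has volume $1$, and
$G(\Q)\backslash G(\A)$ has volume $2$ \cite{We}. Let $V^\gen$ be the set of
$T\in V(\Q)$ with irreducible characteristic polynomial and $\delta(T)\neq1$. By
Lemma \ref{lem:param}, these elements have trivial stabilizer in $G(\Q)$. The
goal of this section is the following bound.

\begin{thm}\label{thm:count}
Let $\phi=\phi_\infty\phi_{\rm fin}$ be a compactly supported function on $V(\A)$,
with $\phi_\infty\geq 0$ continuous and $\phi_{\rm fin}\geq 0$ locally constant.
Put $\phi_X(T)=\phi_\infty(T/X)\phi_{\rm fin}(T)$. Then
\[
\limsup_{X\to\infty}X^{-N}\sum_{T\in G(\Q)\backslash V^\gen}
\int_{G(\A)}\phi_X(g^{-1}Tg)\,dg\ \leq\ 2\int_{V(\A)}\phi .
\]
\end{thm}

\subsection{Reduction theory}

Let $r\leq m$ be the Witt index of $A$. Choose a basis $e_1,\dots,e_n$ in which
the pairs $(e_i,e_{n+1-i})$ with $i\leq r$ are mutually orthogonal hyperbolic
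pairs, and the remaining vectors span their orthogonal complement. Let $\WW$ be
the cone of $w\in\R^n$ with
\[
w_1\geq\dots\geq w_n,\qquad w_{n+1-i}=-w_i,\qquad w_i=0\ \text{ for }r<i\leq n-r .
\]
Define $t(w)\in G(\R)$ by $t(w)e_i=\exp(w_i)e_i$. The adjoint representation of
$G$ is $\wedge^2A$, so the sum of the positive roots, with multiplicity, is
\[
\rho(w)=\sum_{i<j,\ i+j\leq n}(w_i+w_j).
\]
A Siegel set covers $G(\Q)\backslash G(\A)$ (see \cite[Chapters 4 and 5]{PR}).
Consequently there is a compact set $C\subset G(\A)$ such that, for every
measurable function $\Theta\geq0$ on the quotient,
\begin{equation}\label{eq:siegel}
\int_{G(\Q)\backslash G(\A)}\Theta(g)\,dg\ \ll\
\int_\WW\ \sup_{c\in C}\Theta(t(w)c)\,\exp(-\rho(w))\,dw .
\end{equation}
When $r=0$, the quotient is compact and $\WW$ is a point.

\subsection{The estimate in the cusp}

For $X\geq1$, put
$\Theta_X(g)=X^{-N}\sum_{T\in V^\gen}\phi_X(g^{-1}Tg)$.

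\begin{lemma}\label{lem:cusp}
Uniformly for $X\geq1$, $w\in\WW$ and $c\in C$, we have
$\Theta_X(t(w)c)\ll\exp(\rho(w)-w_1/m)$.
\end{lemma}

\begin{proof}
We use the coordinates $b_{ij}=\langle Te_i,e_j\rangle$, $i\leq j$, on $V$. An
operator $T$ that contributes to the sum lies in a fixed lattice and satisfies
$|b_{ij}|\ll X\exp(-w_i-w_j)$. So there is a positive number
$\lambda=\log X+O(1)$ such that $b_{ij}=0$ whenever $w_i+w_j>\lambda$. Since
$\sum_{i\leq j}(w_i+w_j)=0$, the number of contributing $T$ is
\begin{equation}\label{eq:box}
\ll\prod_{i\leq j}\max\bigl(1,\exp(\lambda-w_i-w_j)\bigr)
\ll X^N\exp\Bigl(\sum_{i\leq j}(w_i+w_j-\lambda)^+\Bigr),
\end{equation}
where $x^+=\max(x,0)$.

Suppose that $w_l-w_{l+1}>\lambda$ for some $l\leq m$. Then $l\leq r$, and
$b_{ij}=0$ for $i\leq l$ and $j\leq n-l$. So $T$ preserves the span of
$e_1,\dots,e_l$, and its characteristic polynomial is reducible. Suppose next
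that $2w_m>\lambda$. Then $r=m$, and Lemma \ref{lem:dist} applies to the span of
$e_1,\dots,e_m$. In both cases no element of $V^\gen$ contributes. We may
therefore assume that
\begin{equation}\label{eq:gaps}
w_l-w_{l+1}\leq\lambda\quad(l\leq m),\qquad 2w_m\leq\lambda .
\end{equation}

The exponent in \eqref{eq:box} equals $\rho(w)+\sum_{i\leq m}\Phi_i$, where
\[
\Phi_i=(2w_i-\lambda)^+-\min(w_i,\lambda)
-\sum_{i<l\leq m}\bigl(\min(w_i+w_l,\lambda)+\min(w_i-w_l,\lambda)\bigr).
\]
By \eqref{eq:gaps}, each of the two minima in the last sum is at least
$w_{l-1}-w_l$. That sum is therefore at least $2(w_i-w_m)$, which is at least
$(2w_i-\lambda)^+$. Thus $\Phi_i\leq-\min(w_i,\lambda)\leq0$. Finally,
\eqref{eq:gaps} gives $w_1\leq m\lambda$, so $\Phi_1\leq-w_1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By unfolding, the quantity to be bounded is the integral of $\Theta_X$ over
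$G(\Q)\backslash G(\A)$. By Lemma \ref{lem:cusp} and \eqref{eq:siegel}, the
function $\sup_X\Theta_X$ is integrable. For fixed $g$, extending the sum that
defines $\Theta_X(g)$ to all of $V(\Q)$ gives a Riemann sum, which tends to
$\int_{V(\A)}\phi$. The theorem now follows from the reverse Fatou lemma.
\end{proof}

\section{Sieving to Selmer elements}\label{sec:sieve}

We now choose test functions that pick out $\Sel_L(K_f)$, and prove Theorem
\ref{thm:avg}.

\subsection{A change of variables}

Fix invariant volume forms on $V$ and $G$ defined over $\Q$. They determine the
local measures. For a function $\phi_v$ on $V(\Q_v)$, put
$\Orb(\phi_v,T)=\int_{G(\Q_v)}\phi_v(g^{-1}Tg)\,dg$. There is a constant
$J\in\Q^\times$ such that, for every place $v$ and every measurable
$\phi_v\geq0$,
\begin{equation}\label{eq:jac}
\int_{V(\Q_v)}\phi_v=|J|_v\int\sum_T
\frac{\Orb(\phi_v,T)}{|\Stab_{G(\Q_v)}(T)|}\,df .
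\end{equation}
Here $T$ runs over the $G(\Q_v)$-orbits with characteristic polynomial $f$
(cf.\ \cite{BG}).

To see this, divide the volume form of $V$ by $df$. The result is an invariant
form on each separable fiber. It pulls back to $J(f)$ times the volume form of
$G$, for a rational function $J$ defined over $\Q$. Over $\mathbb C$, in an
orthonormal basis, the map
$(g,\theta_1,\dots,\theta_n)\mapsto g\,\mathrm{diag}(\theta_i)g^{-1}$ has
Jacobian proportional to $\prod_{i<j}(\theta_i-\theta_j)$. The same is true of
the map from the roots to $f$. Hence $J$ is constant.

\subsection{Proof of Theorem \ref{thm:avg}}

Let $\mathcal A$ be the set of isometry classes of quadratic spaces over $\Q$
that are split at every $p\notin S_0$. By the Hasse--Minkowski classification
\cite[Chapter IV, \S3]{Se}, localization identifies $\mathcal A$ with the set of
collections $(A_v)_{v\in S_0}$ whose Hasse invariants differ from those of the
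split space at an even number of places. In particular, $\mathcal A$ is finite.
By Lemma \ref{lem:integral}(a), $A_\delta\in\mathcal A$ whenever $f\in\FF^\irr$
and $\delta\in\Sel_L(K_f)$.

Fix $A\in\mathcal A$ and a lattice $\Lambda\subset A$ that is self-dual at every
$p\notin S_0$. Let $V(\Z_p)$ and $G(\Z_p)$ consist of the elements that preserve
$\Lambda\otimes\Z_p$. For $v\in S_0$ and $f\in\Sigma_v$, put
\[
c_v(A)=2^{1-n}\,\#\{\delta\in\LL_v:A_\delta\cong A\otimes\Q_v\}.
\]
This number does not depend on $f$, and $2^{n-1}$ is the order of the
stabilizer. Let $P$ be larger than every prime in $S$. We define the functions
$\phi_v$ as follows.

\medskip\noindent\emph{Places $v\in S_0$.}
Let $\psi_\infty=\psi$, and let $\psi_p$ be the indicator function of $\Sigma_p$.
For $T$ with characteristic polynomial $f$, put $h_v(T)=\psi_v(f)$ if
$f\in\Sigma_v$ and $\delta(T)\in\LL_v$, and put $h_v(T)=0$ otherwise. If $u_i$ is
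an eigenvector for $\theta_i$, then
$\delta(T)_i=f'(\theta_i)\langle u_i,u_i\rangle$. So the condition on
$\delta(T)$ is open and closed.

The orbits in the support of $h_v$ all meet one compact set of operators with
separable characteristic polynomial. Choose a compactly supported continuous
function $\phi_v^0\geq0$ that is positive on this set, and locally constant if
$v$ is finite. Define $\phi_v=\phi_v^0h_v/\Orb(\phi_v^0,\cdot)$ on the support of
$h_v$, and $\phi_v=0$ elsewhere. Then $\Orb(\phi_v,\cdot)=h_v$, and
\eqref{eq:jac} gives
\[
\int\phi_v=|J|_v\,c_v(A)\int\psi_v\,df .
\]

\medskip\noindent\emph{Primes $p\notin S_0$ with $p\leq P$.}
Let $\phi_p$ be $\Vol(G(\Z_p))^{-1}$ times the indicator function of the set of
$T\in V(\Z_p)$ with characteristic polynomial in $\Sigma_p$. The group $G(\Q_p)$
acts transitively on self-dual lattices. So, for $f\in\Sigma_p$, the integral
$\Orb(\phi_p,T)$ is the number of self-dual lattices stable under $T$. By Lemma
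\ref{lem:integral} and \eqref{eq:jac},
\[
\int\phi_p=|J|_p\Vol(\Sigma_p).
\]

\medskip\noindent\emph{Primes $p>P$.}
Let $\phi_p$ be $\Vol(G(\Z_p))^{-1}$ times the indicator function of $V(\Z_p)$.
Since $G$ is semisimple, the product $\prod_{p>P}\int\phi_p$ converges, and it
tends to $1$ as $P\to\infty$.

\medskip

Put $\phi=\prod_v\phi_v$. Let $f\in\FF^\irr$, and let $\delta\neq1$ be an element
of $\Sel_L(K_f)$ with $A_\delta\cong A$. Then $\delta$ corresponds to an orbit in
$V^\gen$, and this orbit contributes exactly $\psi(f_X)$ to the sum in Theorem
\ref{thm:count}. All other contributions are nonnegative. We apply that theorem,
let $P\to\infty$, and use the product formula for $J$. This gives
\[
\limsup_{X\to\infty}X^{-N}\sum_{f\in\FF^\irr}\psi(f_X)\,
\#\{1\neq\delta\in\Sel_L(K_f):A_\delta\cong A\}
\ \leq\ 2c_\FF\prod_{v\in S_0}c_v(A).
\]

It remains to sum over $A$. By our description of $\mathcal A$ and by
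\eqref{eq:eps},
\begin{align*}
2\sum_{A\in\mathcal A}\prod_{v\in S_0}c_v(A)
&=2^{(1-n)|S_0|}\sum_{(\delta_v)\in\prod\LL_v}
\Bigl(1+\prod_{v\in S_0}\varepsilon_v(\delta_v)\Bigr)\\
&=\Bigl(1+\prod_{v\in S_0}\gamma_v\Bigr)\prod_{v\in S_0}\frac{|\LL_v|}{2^{n-1}} .
\end{align*}
We have $|\LL_v|=|L_v|^{n-1}$. Dividing by the count in Proposition
\ref{prop:polys}, and adding $1$ for the identity element, we obtain the
theorem.\hfill$\square$

\section{Proofs of the main results}\label{sec:proofs}

We first show that the Gauss sums can be made nonzero at every place, and of
either sign at a skew place. Theorem \ref{thm:main} then follows from Theorem
\ref{thm:avg}, and the corollaries follow by computing the groups $L_p(E)$.

\subsection{The signs of the local Gauss sums}

Fix $v\in S_0$. Let $U\subset\F_2^n$ be the subspace of vectors of even weight.
The dot product on $U$ is nondegenerate, because $n$ is odd. The group of
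$\delta\in(\Q_v^\times/2)^n$ with product $1$ is $(\Q_v^\times/2)\otimes U$, and
$\LL_v=L_v\otimes U$. For $y\in(\Q_v^\times/2)^n$, let $\varepsilon_y(\delta)$
denote the right side of \eqref{eq:eps}, and let $\gamma(y)$ be its mean on
$\LL_v$. Put $[\delta,\delta']=\prod_i(\delta_i,\delta_i')_v$. This pairing is
the tensor product of the Hilbert symbol and the dot product. From
\eqref{eq:eps}, for $\delta$, $\delta'$ and $z$ with product $1$, we have
\begin{equation}\label{eq:quad}
\varepsilon_y(\delta\delta')
=\varepsilon_y(\delta)\varepsilon_y(\delta')[\delta,\delta'],
\qquad
\varepsilon_{yz}(\delta)=\varepsilon_y(\delta)[\delta,z].
\end{equation}

\begin{lemma}\label{lem:nonzero}
If every $y_i$ is $\pm1$, then $|\gamma(y)|=[L_v:L_v\cap L_v^\perp]^{-m}$.
\end{lemma}

\begin{proof}
The radical of the pairing on $\LL_v$ is $\mathcal R=(L_v\cap L_v^\perp)\otimes U$.
By \eqref{eq:quad}, $\varepsilon_y$ is a character on $\mathcal R$. The group
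$\mathcal R$ is generated by the elements that have some $s\in L_v\cap L_v^\perp$
in two positions $i,j$ and $1$ elsewhere. On such an element, $\varepsilon_y$
takes the value $(s,s)_v(s,y_iy_j)_v$. This is $1$, since
$(s,-1)_v=(s,s)_v=1$. Therefore
\[
\Bigl(\sum_{\delta\in\LL_v}\varepsilon_y(\delta)\Bigr)^2
=\sum_{\delta'\in\LL_v}\varepsilon_y(\delta')\sum_{\delta\in\LL_v}[\delta,\delta']
=|\LL_v|\,|\mathcal R| .
\]
The lemma follows, as $\dim U=2m$.
\end{proof}

In particular, $\gamma_\infty\neq0$. For a monic polynomial $g$ with distinct
roots in $\Q_p$, let $y(g)$ be the list of the classes of $g'$ at its roots.

\begin{lemma}\label{lem:extend}
Let $g\in\Q_p[x]$ be monic of odd degree at most $n$, with distinct roots in
$\Q_p$. Then there is a monic $f\in\Z_p[x]$ of degree $n$, with distinct roots in
$\Z_p$, such that $y(f)=(y(g),-1,1,\dots,-1,1)$.
\end{lemma}

\begin{proof}
For large $j$, consider $g(x)(x-p^{-2j})(x-p^{-4j})$. At a root of $g$, the
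product of the two new factors is a square. The derivative at $p^{-2j}$ is minus
a square, and the derivative at $p^{-4j}$ is a square. Repeat this step until
the degree is $n$. Then multiply all the roots by a large even power of $p$.
\end{proof}

Taking $g=x$, we obtain for every prime $p$ a polynomial $f^+$ with
$y(f^+)=y^+:=(1,-1,1,\dots,-1,1)$. The next proposition is the key step.

\begin{prop}\label{prop:flip}
Suppose that neither of $L_p$ and $L_p^\perp$ contains the other. Then there is
a monic $f^-\in\Z_p[x]$ of degree $n$, with distinct roots in $\Z_p$, such that
$\gamma_p(f^-)=-\gamma_p(f^+)$.
\end{prop}

\begin{proof}
Let $U_3\subset U$ consist of the vectors supported on the first three
coordinates. By hypothesis, the Hilbert symbol is nontrivial on both $L_p$ and
$L_p^\perp$. Hence the pairing $[\cdot,\cdot]$ is nontrivial on both
$L_p\otimes U_3$ and $L_p^\perp\otimes U_3$. By \eqref{eq:quad}, there are
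\[
z\in L_p\otimes U_3,\qquad z'\in L_p^\perp\otimes U_3
\qquad\text{with}\qquad\varepsilon_{y^+}(z)=\varepsilon_{y^+}(z')=-1 .
\]
Put $y^-=y^+zz'$. For $\delta\in\LL_p$ we have $[\delta,z']=1$, so
\[
\varepsilon_{y^-}(\delta)=\varepsilon_{y^+}(\delta)[\delta,z]
=-\varepsilon_{y^+}(\delta z).
\]
Since $z\in\LL_p$, it follows that $\gamma(y^-)=-\gamma(y^+)$.

It remains to realize $y^-$ by a polynomial. Since $[z,z']=1$, we have
$\varepsilon_{y^+}(zz')=1$. By \eqref{eq:eps} in dimension $3$, the diagonal form
with entries $y^-_1,y^-_2,y^-_3$ has the same determinant and Hasse invariant as
the one with entries $1,-1,1$. So it is isotropic, and it has a zero with all
coordinates nonzero. In other words, there are $c_i\in\Q_p^\times$ in the classes
$y_i^-$ with $c_1+c_2+c_3=0$.

Choose $\theta_1,\theta_2,\theta_3\in\Q_p$ with
\[
\theta_2-\theta_3=c_1,\qquad\theta_3-\theta_1=c_2,\qquad\theta_1-\theta_2=c_3,
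\]
and let $g=\prod(x-\theta_i)$. Then $g'(\theta_1)=-c_2c_3$. This lies in the
class of $c_1$, because $c_1c_2c_3$ lies in the class of $-1$. The same holds at
the other two roots, so $y(g)=(y_1^-,y_2^-,y_3^-)$. Lemma \ref{lem:extend} now
gives $f^-$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $L=(L_v(E))_{v\in S_0}$ be balanced and skew. The skew place is a finite
prime, because $\R^\times/2$ has order $2$. Let $S$ consist of $S_0$ and the
primes dividing $bb'$. For each prime $p\in S_0$, let $\Sigma_p$ be a small
compact open neighborhood of $f^+$. By Lemma \ref{lem:nonzero}, we then have
$\prod_v\gamma_v=\pm\eta$, where
\[
\eta=\prod_{v\in S_0}[L_v:L_v\cap L_v^\perp]^{-m}>0 .
\]
If the sign is positive, we replace $f^+$ by $f^-$ at one skew prime. By
Proposition \ref{prop:flip}, we obtain in either case a split family $\FF$ with
$\prod_v\gamma_v=-\eta$.

By Theorem \ref{thm:avg}, the upper average of $|\Sel_L(K_f)|$ over $\FF$ is at
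most $2-\eta$. A nontrivial group has order at least $2$. So $\Sel_L(K_f)$ is
trivial for a weighted proportion at least $\eta-o(1)$ of $\FF$. By Proposition
\ref{prop:polys}, there are $\gg X^N$ polynomials $f\in\FF$ with
$\psi(f_X)\neq0$ for which $K_f$ is an $S_n$-field and $\Sel_L(K_f)$ is trivial.
Their heights are $O(X)$, and Proposition \ref{prop:descent} applies to each of
these fields.

We claim that each field arises from $O(X)$ of these polynomials. The valuation
of $\Delta(f)$ is bounded on each $\Sigma_p$, and it is at most $1$ when
$p\notin S_0$. So the index of $\Z[\theta]$ in the ring of integers of $K_f$
divides a fixed integer $I$. Let $\theta'\in K_f$ be a root of another of our
polynomials, and write $I\theta'=\sum_{i<n}c_i\theta^i$ with $c_i\in\Z$. The
conjugates of $\theta'$ are $O(X)$. Those of $\theta/X$ are bounded, and bounded
away from one another. Inverting a Vandermonde matrix gives $c_iX^i=O(X)$. For
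large $X$, this forces $c_0=O(X)$, $c_1=O(1)$, and $c_i=0$ for $i\geq2$. The
claim follows.

The finitely many exceptional fields in Proposition \ref{prop:descent} therefore
account for $O(X)$ polynomials. This proves the assertion about density. We also
obtain $\gg X^{N-1}$ distinct fields, each with discriminant $O(X^{n(n-1)})$.
Since $(N-1)/(n(n-1))=1/2+1/n$, the proof is complete.\hfill$\square$

\subsection{Proofs of Corollaries \ref{cor:explicit} and \ref{cor:twists}}

We use the following criterion. A curve is admissible if it has a skew place,
two odd primes with $|L_p|=1$, and two odd primes with $|L_p|=4$. Indeed,
$|L_2||L_\infty|/4$ is a power of $2$ between $1/4$ and $4$, and an odd skew
prime has $|L_p|=2$. So we may take $S_0$ to consist of $2$, $\infty$, the skew
place, and at most two of the four given primes.

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Suppose that $p\nmid2a$ and $p\,\|\,b'$. Then $b$ is a square in $\Q_p$, and the
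equation of $E$ is
\[
y^2=x\bigl((x+a/2)^2-b'/4\bigr).
\]
If $x+a/2\in p\Z_p$, the right side has valuation $1$, which is impossible.
Otherwise the second factor is a nonzero square, and so $x$ is a square. Thus
$L_p(E)$ is trivial. If instead $p\nmid 2a$ and $p\,\|\,b$, the same argument
applied to $E'$ shows that $L_p(E)^\perp$ is trivial, so $|L_p(E)|=4$.

We always have $b\in L_p(E)$ and $b'\in L_p(E)^\perp$. If neither is a sum of two
squares in $\Q_p$, then $(b,b)_p=(b',b')_p=-1$. Hence $b\notin L_p(E)^\perp$ and
$b'\notin L_p(E)$, and $p$ is a skew place. So $E$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twists}]
The twist $E_d$ has equation $y^2=x(x^2+adx+bd^2)$. Let $p\mid d$ with
$p\nmid2bb'$, and consider a point of $E_d(\Q_p)$ with $x\neq0$. If
$v_p(x)\leq0$, then $x$ is a square. If $v_p(x)\geq2$, then $x$ lies in the class
of $b$. If $x=du$ with $u$ a unit, then $u^2+au+b\equiv0\pmod p$. It follows that
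\[
L_p(E_d)=
\begin{cases}
\langle b\rangle&\text{if $b'$ is not a square modulo $p$,}\\
\langle b,du_1\rangle&\text{if $b'$ is a square modulo $p$,}
\end{cases}
\]
where $u_1\in\Z_p^\times$ is a root of $u^2+au+b$. We single out three kinds of
primes.
\begin{itemize}
\item If $b$ is a square modulo $p$ and $b'$ is not, then $|L_p(E_d)|=1$.
\item If $b'$ is a square modulo $p$ and $b$ is not, then $|L_p(E_d)|=4$.
\item If both are squares and $p\equiv3\pmod4$, then
$L_p(E_d)=\langle du_1\rangle$ and $(du_1,du_1)_p=-1$. So $L_p(E_d)$ and its
annihilator are distinct groups of order $2$, and $p$ is a skew place.
\end{itemize}
Since $-1$, $b$ and $b'$ are independent modulo squares, the primes of each kind
have positive density, and the sum of their reciprocals diverges. Hence the
integers $d$ with fewer than two prime factors of some kind have density $0$.
For every other squarefree $d$, the curve $E_d$ is admissible.
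\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M.~Bhargava and B.~H.~Gross, \emph{The average size of the 2-Selmer
group of Jacobians of hyperelliptic curves having a rational Weierstrass point},
in Automorphic representations and $L$-functions, Tata Inst.\ Fund.\ Res., 2013;
arXiv:1208.1007.

\bibitem{BHS} M.~Bhargava, J.~Hanke and A.~Shankar, \emph{The mean number of
2-torsion elements in the class groups of $n$-monogenized cubic fields},
arXiv:2010.15744.

\bibitem{BSW} M.~Bhargava, A.~Shankar and X.~Wang, \emph{Squarefree values of
polynomial discriminants I}, Invent.\ Math.\ \textbf{228} (2022), 1037--1073.

\bibitem{BFH} D.~Bump, S.~Friedberg and J.~Hoffstein, \emph{Nonvanishing theorems
for $L$-functions of modular forms and their derivatives}, Invent.\ Math.\
\textbf{102} (1990), 543--618.

\bibitem{Ca} J.~W.~S.~Cassels, \emph{Arithmetic on curves of genus 1, VIII},
J.\ Reine Angew.\ Math.\ \textbf{217} (1965), 180--199.

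\bibitem{HSV} W.~Ho, A.~Shankar and I.~Varma, \emph{Odd degree number fields with
odd class number}, Duke Math.\ J.\ \textbf{167} (2018), 995--1047.

\bibitem{Ke} D.~Keliher, \emph{Rank growth of elliptic curves in $S_4$- and
$A_4$-quartic extensions of the rationals}, Pacific J.\ Math.\ (2024).

\bibitem{Ko} V.~A.~Kolyvagin, \emph{Finiteness of $E(\Q)$ and $\Sha(E,\Q)$ for a
subclass of Weil curves}, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ \textbf{52} (1988),
522--540.

\bibitem{LOT} R.~J.~Lemke Oliver and F.~Thorne, \emph{Rank growth of elliptic
curves in non-abelian extensions}, Int.\ Math.\ Res.\ Not.\ IMRN (2021).

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Diophantine stability}, with an appendix
by M.~Larsen, Amer.\ J.\ Math.\ \textbf{140} (2018), 571--616.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number
fields}, 2nd ed., Springer, 2008.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number
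theory}, Academic Press, 1994.

\bibitem{Se} J.-P.~Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{SW} A.~Shnidman and A.~Weiss, \emph{Rank growth of elliptic curves over
$n$-th root extensions}, Trans.\ Amer.\ Math.\ Soc.\ Ser.\ B \textbf{10} (2023).

\bibitem{Si} A.~Siad, \emph{Monogenic fields with odd class number, Part I: odd
degree}, arXiv:2011.08834.

\bibitem{Sil} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed.,
Springer, 2009.

\bibitem{We} A.~Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.

\bibitem{Wo} M.~M.~Wood, \emph{Parametrization of ideal classes in rings
associated to binary forms}, J.\ Reine Angew.\ Math.\ \textbf{689} (2014),
169--199.

\end{thebibliography}

\end{document}
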